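\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\MS}{\overline{\rm MS}}
\begin{document}

\title{\Large\bf Drell-Yan at Small $\tau$:\\ The Naive Ladder and Its Successor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The double logarithms $\alpha_s^n\ln^{2n-1}z$ of the Drell-Yan coefficient
functions at small $z=Q^2/\hat s$ are summed to all orders, at finite $N_c$ and
$n_f$ and differentially in rapidity. The result applies to $\gamma^*$, $Z$ and
$W$ production. It covers the $q\bar q$, $qq$, $qg$ and $gg$ channels for two
longitudinally polarized beams, and the flavor-connected part of the
spin-averaged cross section. The boson is produced as a rung of the parton
ladder, as soft radiation from the exchanged quark, or as a fragment of an
outgoing quark. The formula reproduces six two-loop coefficients and predicts
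the leading logarithms at all higher orders.
\end{abstract}

Yan's review [1] tells how the annihilation model of lepton pair production [2]
became a factorization theorem of QCD [3], and how large corrections in the $K$
factor were summed to all orders. Much of the later work on all-order sums
concerns pairs that take nearly all of the partonic energy. Here I treat the
opposite limit, $z=Q^2/\hat s\ll1$, which is reached at small $\tau=Q^2/s$. In
this limit the annihilation mechanism acquires two logarithms of $z$ at each
order. The main result is Eq.~(12), which sums them.

The derivation is made in the double-logarithmic approximation. It uses the two
standard factorization rules of that approximation, stated below, and applies
them to cut diagrams. I do not prove the rules from Feynman integrals.
Section III tests their use against exact calculations.

\section*{I. The Naive Ladder}

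The coefficient functions are known at order $\alpha_s^2$ [4] and $\alpha_s^3$
[5] for unpolarized beams, and at order $\alpha_s^2$ for longitudinally
polarized beams [6]. At small $z$, Marzani and Ball [7] summed the single
logarithms that multiply $1/z$. Those terms are absent from the double helicity
asymmetry and from quark exchange, where double logarithms lead.

Such double logarithms were first found in QED [8]. Kirschner and Lipatov [9]
summed them for parton scattering, and Bartels, Ermolaev and Ryskin [10] for the
structure function $g_1$. Davies, Kom, Moch and Vogt [11] obtained $\MS$
coefficient functions for deep inelastic scattering. For a produced particle,
the closest works I know treat exclusive multi-Regge amplitudes [12] and gluon
production in polarized collisions in the dipole formalism [13]. I know of no
earlier summation for the Drell-Yan coefficient functions.

Put $a=\alpha_s/4\pi$, $T_f=1/2$ and $\mu_F=Q$, and write
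\begin{equation}
\frac{d\sigma}{dQ^2dy}=\sigma_0\sum_{c,d}\int\frac{dz_1}{z_1}\frac{dz_2}{z_2}\,
\Delta_{cd}(z_1,z_2)\,f_c\Big(\frac{x_1}{z_1}\Big)f_d\Big(\frac{x_2}{z_2}\Big),
\qquad x_{1,2}=\sqrt\tau\,e^{\pm y}.
\end{equation}
I take moments with $z_1^{N_1-1}z_2^{N_2-1}$, and $N_1=N_2=N$ gives the moments
of $d\sigma/dQ^2$. The double logarithms are the terms $a^n$ of degree $-2n$ in
$N_1,N_2$. The running of $a$ is subleading.

Let $c\otimes d$ be the matrix with a single unit entry in row $c$ and column
$d$. Let $T_{ji}$ be the coupling for $q_i\to q_j+{\rm boson}$, with a sum over
chiralities understood. The Born term, and the strength $w$ with which a parton
radiates the boson, are
\begin{equation}
E=\sum_{i,j}|T_{ji}|^2(q_i\otimes\bar q_j+\bar q_j\otimes q_i),\quad
w_{q_i}=\sum_j|T_{ji}|^2,\quad w_{\bar q_j}=\sum_i|T_{ji}|^2 .
\end{equation}
Two cases will be treated together.

(P) The cross section proportional to the product of the two beam helicities,
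with the overall minus sign of its Born term removed. I leave aside the
$d^{abc}d^{abc}$ terms and the terms with the two boson vertices on different
quark loops.

(U) The flavor-connected part of the spin-averaged cross section. When the
incoming lines are joined across the cut, one quark loop passes through both
incoming partons and both boson vertices. This part contains the Born term. It
governs, for example, $\sigma_{pp}-\sigma_{pn}-\sigma_{np}+\sigma_{nn}$ in $W$
production.

Impose a lower cutoff $\mu$ on all transverse momenta. The dependence on $\mu$
comes from the softest object in a diagram, which factorizes in one of two ways
[9,10,14].

1. A softest pair of $t$-channel partons splits the diagram into two on-shell
subprocesses, each with cutoff equal to the transverse momentum of the pair.

2. A softest gauge boson attaches only to the external legs of the rest, with
eikonal vertices.

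Without the produced boson the outcome is known. Let $\eta A(N)$ be the Laplace
transform, in $\ell=\ln(\hat s/\mu^2)$, of $\hat s$ times the parton-parton
cross section, where
$\eta=\sum_i(q_i\otimes\bar q_i+\bar q_i\otimes q_i)-g\otimes g/4C_F$.
Normalize it so that a single rung gives $A=M$. Then $\gamma=A/N$ satisfies
[9,10,15]
\begin{equation}
N\gamma=M+\gamma^2+b,\qquad b=-\frac{8a}{N}\gamma_8C,\qquad
N\gamma_8=M_8+2aN_c\,\partial_N\gamma_8+\gamma_8^2 ,
\end{equation}
where $\gamma_8$ is the color octet amplitude. For the polarized singlet
$(\Delta\Sigma,\Delta g)$,
\begin{equation}
M=2a\begin{pmatrix}C_F&-n_f\\2C_F&4C_A\end{pmatrix},\quad
M_8=a\begin{pmatrix}-1/N_c&-n_f\\2C_A&4C_A\end{pmatrix},\quad
C=\begin{pmatrix}C_F&0\\0&C_A\end{pmatrix}.
\end{equation}
Non-singlet combinations, and all combinations in case (U), use only the upper
left entries. They come in two kinds. For $q-\bar q$ and $\Delta q+\Delta\bar q$,
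$b$ is given by (3). For $q+\bar q$ and $\Delta q-\Delta\bar q$, $b=0$. This
defines $\gamma$ on all partons, with
$\gamma=\frac12[N-(N^2-4M-4b)^{1/2}]$, and $\eta\gamma$ is symmetric.

To tag a particle I need the final states behind (3). Let $\lambda=-\ln\mu^2$.
As $\lambda$ grows, new final states appear at the rates $N\gamma^2$ and $Nb$.
The first rate is rule 1: in $N\gamma^2=A\,(1/N)\,A$, the factor $1/N$ is the
integral over the rapidity interval spanned by the new pair.

The second rate comes from a softest gluon. If the amplitude and its conjugate
both contain a hard scattering, the real and virtual corrections of this gluon
cancel in the color-averaged inclusive sum. Otherwise, on one side of the cut,
the gluon is the only link between the two incoming partons, and it couples to
the total color of each. Suppose that either parton splits into harder objects.
The attachments before and after the splitting then cancel up to a power of the
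ratio of transverse momenta, and the logarithm is lost. Only elastic scattering
survives: one-gluon exchange interfering with the hard amplitude. The exchange
selects the octet, which is why $Nb=-8a\gamma_8C$. I call the two outgoing
partons an \emph{elastic pair}. Each has $p_T=\mu$.

This reading of $b$ can be checked at tree level. The rates for
$q\bar q\to gg$ and $q\bar q\to q\bar q$ are $N\gamma^2=64a^2/9N$ and
$Nb/2=16a^2/9N$. Their ratio is that of the familiar coefficients $32/27$ and
$8/27$ of $\hat s/|\hat t|$ in the first process and in the interference term of
the second.

A final state is therefore a chain of rungs and elastic pairs, ordered in
rapidity and joined by $t$-channel pairs. The same argument shows that a softest
gluon contributes nothing when a harder boson is present in the final state.

Now mark a point of the chain at partonic rapidity $y$. Put
$\ell_{1,2}=\ell/2\mp y$ and take the Laplace transform with $N_1,N_2$. A step
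$d\lambda$ lengthens each $\ell_i$ by $d\lambda/2$. It also allows a new softest
pair on either side of the mark, which multiplies the weight by
$\gamma_i=\gamma(N_i)$. If marks are created at a rate $J$, their weight $F$
obeys
\begin{equation}
\frac{dF}{d\lambda}=-\D F+J,\qquad \D=\bar N-\G,\qquad
\G F=\gamma_1^TF+F\gamma_2 ,
\end{equation}
with $\bar N=(N_1+N_2)/2$. A constant source thus gives $F=\D^{-1}J$. In
eigenbases of $\gamma_1$ and $\gamma_2$, $\D$ is multiplication by a number.

For $\mu<Q$ the mass of the boson switches off all sources. The remaining
evolution builds the parton distributions $f^c$ with transverse cutoff $Q$. The
coefficient function $\Phi$ that goes with $f^c$ is therefore the weight at
$\mu=Q$.

The obvious way to produce the boson is as a rung. For two $t$-channel quarks
with transverse momenta $k_1,k_2$, the squared vertex relative to the Born term
is [16]
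\begin{equation}
\frac{Q^2+k_1^2+k_2^2}{Q^2+(k_1+k_2)^2}.
\end{equation}
This equals one whenever one of $Q,k_1,k_2$ is much larger than the other two.
If $Q$ is largest, we get $E$. Otherwise the boson is created together with its
harder neighboring pair, at the rate $\gamma_1^TE+E\gamma_2=\G E$. Hence
\begin{equation}
\Phi_{\rm rung}=E+\D^{-1}\G E=\bar N\D^{-1}E .
\end{equation}
This is the naive ladder. It is correct at order $a$ and fails at order $a^2$,
where it gives $28C_F^2/N^4$ in place of $44C_F^2/N^4$ in the $\MS$ scheme.

\section*{II. The Successor}

The vertex (6) has another logarithmic region. For
$k_1\simeq-k_2$ and $k_1^2\gg q_T^2\gg Q^2$ it becomes $2k_1^2/q_T^2$. Here the
boson is itself the softest object, and rule 2 applies. Since the boson is
observed, no virtual correction cancels its emission.

A quark line that runs from leg $i$ to leg $j$ of the amplitude radiates the
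current $p_j/(p_j\cdot q)-p_i/(p_i\cdot q)$. Consider its interference with a
line $k\to l$ of the conjugate amplitude. In the normalization of (7), the
number of bosons per unit $\lambda$ is the product of couplings times
\begin{equation}
\ell_{il}+\ell_{jk}-\ell_{ik}-\ell_{jl},\qquad
\ell_{ij}=\ln\frac{2p_i\cdot p_j}{\mu^2},\qquad \ell_{ii}=0 .
\end{equation}
Along the chain, $\ell_{ij}=|y_i-y_j|+(\kappa_i+\kappa_j)/2$ for $i\ne j$, where
$\kappa_i=\ln(p_{iT}^2/\mu^2)$. This also holds for the incoming partons if they
are given $\kappa=0$ and $y=\pm\ell/2$. In (8) the $\kappa$'s cancel unless the
two lines share a leg, so (8) equals
\begin{equation}
2\times(\text{overlap of the two lines in rapidity})
+\sum_{\text{shared outgoing legs}}\kappa_i .
\end{equation}
I sum the two terms in turn.

\medskip
\emph{Radiation from the exchanged quark.} Two lines overlap exactly where the
chain has a $t$-channel quark pair, with one quark on each side of the cut.
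There is no overlap along a gluon pair. There is none inside an elastic pair
either, because the one-gluon side has no quark line there. The emission changes
the flavor of the exchanged quark as the Born vertex does, so it carries the
matrix $E$.

Let $X$ be the weight of marked points that lie on quark pairs, with $E$
inserted at the mark. A step $d\lambda$ creates such points in two ways. The
mark can lie on the new softest pair, at the rate $\gamma_1^TE\gamma_2$. Or it
can lie in one of the two new strips of width $d\lambda/2$ at the ends of the
rapidity range. The whole subprocess is then on one side of the mark. Its weight
is $A-M=\gamma^2+b$, because a single rung has $\hat s=0$ and cannot radiate.
By (5),
\begin{align}
2\D X&=2\gamma_1^TE\gamma_2+E(\gamma_2^2+b_2)+(\gamma_1^2+b_1)^TE\nonumber\\
&=(\G^2+\B)E,\qquad\qquad \B F=b_1^TF+Fb_2 .
\end{align}
By (9), bosons are created at the rate $2X$. They contribute $2\D^{-1}X$ to
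$\Phi$.

\medskip
\emph{Fragments of an outgoing quark.} The second term of (9) comes from the
cone around an outgoing quark or antiquark $c$, so these bosons have the
rapidity of $c$. Integrating over $Q<\mu<p_T$ gives $w_c\kappa^2/2$ bosons,
where now $\kappa=\ln(p_T^2/Q^2)$.

The quark enters the chain at the step $\mu=p_T$, in one of two ways. It can be
an end rung next to the new softest pair. Such a rung turns a quark into a gluon
or a gluon into a quark, and the corresponding entry of $\eta M$ is $-a$. Or it
can belong to a new elastic pair. If it is the member nearer to beam 1, the rest
of the rapidity range is conjugate to $N_2$, and the rate is $N_2\eta b_2$. With
the weights $w$ included, the total rate is
\begin{align}
Y&=V\gamma_2+\gamma_1^TV+N_2Ub_2+N_1b_1^TU^T,\\
U&=\sum_{c=q_i,\bar q_i}w_c\;c\otimes\bar c,\qquad
V=-a\sum_{c=q_i,\bar q_i}w_c\,(c\otimes g+g\otimes c).\nonumber
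\end{align}
In case (U), $V$ is dropped. By (5), these bosons contribute
$\int_0^\infty d\kappa\,\frac12\kappa^2e^{-\kappa\D}Y=\D^{-3}Y$.

\medskip
The three mechanisms together give the main result,
\begin{equation}
\boxed{\;\Phi=\bar N\D^{-1}E+\D^{-2}(\G^2+\B)E+\D^{-3}Y,\qquad
\Delta=R_1^T\,\Phi\,R_2\;}
\end{equation}
where $R_i=R(N_i)$ converts $\MS$ distributions to cutoff ones,
$f^c=Rf^{\MS}$.

I find $R$ by repeating the evolution in $4-2\epsilon$ dimensions, following the
idea used for single logarithms in [17]. Count $\epsilon$ as being of order $N$.
The $O(\epsilon)$ parts of vertices, including those from $\gamma_5$, are then
subleading. Each transverse integration acquires a factor $e^{-\epsilon t}$,
with $t=\ln(\mu^2/Q^2)$. So $(N-\partial_t)(A-M)$ equals $e^{-\epsilon t}$ times
the two rates, and $\gamma=e^{-\epsilon t}A/N$ includes the measure of its own
soft pair. The octet amplitude is treated in the same way. In terms of the
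running variable $ae^{-\epsilon t}$, which I again call $a$, the only change in
(3) is on the left-hand sides:
\begin{equation}
N\gamma\to(N-\epsilon+\epsilon a\partial_a)\gamma,\qquad
N\gamma_8\to(N-\epsilon+\epsilon a\partial_a)\gamma_8 .
\end{equation}
Now $\partial_tf^c=\gamma f^c$ and $\partial_tf^{\MS}=Pf^{\MS}$, where $P$ does
not depend on $\epsilon$. Hence
\begin{equation}
\gamma R=RP-\epsilon a\partial_aR .
\end{equation}
Requiring $R$ to be regular at $\epsilon=0$ fixes $P$ and $R$ order by order,
and (12) uses $R$ at $\epsilon=0$.

The result has three immediate consequences.

1. For a non-singlet combination on each side, everything is a number. With
$\Gamma=\gamma_1+\gamma_2$ and $D=\bar N-\Gamma$, the first two terms of (12)
multiply the Born term by
\begin{equation}
\frac{\bar ND+\Gamma^2+b_1+b_2}{D^2}.
\end{equation}
For $N_1=N_2=N$, I write $\Delta_m$ for (15) times $R_1R_2$, where $m=0,1,2$ is
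the number of sides with $b\ne0$. The third term of (12) involves the single
function $\Psi=R_1R_2Nb/D^3$. A neutral boson has $U=E$, so its two
non-singlet coefficients are $\Delta_0$ and $\Delta_2+2\Psi$.

2. For $b=0$ the answer is elementary. Put $S=(1-8C_Fa/N^2)^{1/2}$, so that
$\gamma=N(1-S)/2$. By (13), the $O(\epsilon)$ part of $\gamma$ is
$\epsilon(\gamma-a\partial_a\gamma)/(N-2\gamma)$. By (3),
$a\partial_a\gamma=\gamma(N-\gamma)/(N-2\gamma)$. Then (14) gives
\[
\ln R=\int_0^\gamma d\gamma'\Big[\frac1{N-2\gamma'}-\frac1{N-\gamma'}\Big],
\qquad R=\frac{1+S}{2\sqrt S}.
\]
Since (15) becomes $(1-S+S^2)/S^2$,
\begin{equation}
\Delta_0(N)=\tfrac14(1+S)(1+S^{-3})
=1+2\xi+11\xi^2+50\xi^3+219\xi^4+\dots,
\end{equation}
where $\xi=2C_Fa/N^2$. With $N_0=\sqrt{8C_Fa}$ and $u=N_0\ln(1/z)$, the inverse
transform is
\[
\Delta_0(z)=\delta(1-z)+\frac{N_0}{4}\Big[\sinh u+uI_0(u)+I_1(u)
-\int_0^u\frac{dv}{v}I_1(v)\Big].
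\]

3. In deep inelastic scattering the boson is incoming, so only the analogue of
(7) occurs, with one side deleted. The $\MS$ quark coefficient function is
$N(N-\gamma)^{-1}R$. Suppose that the non-singlet distributions are taken from
structure functions, as in the original model. Then the Drell-Yan correction is
independent of the scheme:
\begin{equation}
K=\Phi\,(1-\gamma_1/N_1)(1-\gamma_2/N_2).
\end{equation}

\section*{III. Comparison with Exact Calculations}

Set $N_1=N_2=N$, and let a superscript $(n)$ denote the coefficient of $a^n$ at
$N=1$. A term $a^n/N^{2n}$ corresponds to $a^n\ln^{2n-1}(1/z)/(2n-1)!$. With
$a=1$ in $M$ and $M_8$, Eq.~(3) gives
\begin{align*}
b^{(2)}&=-8M_8C,& b^{(3)}&=-8(M_8^2-2N_cM_8)C,\\
\gamma^{(2)}&=M^2+b^{(2)},&
\gamma^{(3)}&=M\gamma^{(2)}+\gamma^{(2)}M+b^{(3)}.
\end{align*}
Under (13), $\gamma^{(2)}$ is divided by $1+\epsilon$, and $\gamma^{(3)}$ by
$(1+\epsilon)(1+2\epsilon)$. From (14), $R^{(1)}=0$ and
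\begin{equation}
R^{(2)}=\tfrac12\gamma^{(2)},\qquad
R^{(3)}=\gamma^{(3)}+\tfrac16[M,\gamma^{(2)}],\qquad
P^{(3)}=\gamma^{(3)}+\tfrac12[M,\gamma^{(2)}].
\end{equation}
For a neutral boson $Y=\G V+\B E$. The expansion of (12) is then
$\Delta^{(1)}=\G^{(1)}E$ and
\begin{align}
\Delta^{(2)}&=\big[\tfrac32\G^{(2)}+2(\G^{(1)})^2+2\B^{(2)}\big]E+\G^{(1)}V,\\
\Delta^{(3)}&=\big[2\G^{(3)}+\tfrac83\G^{(2)}\G^{(1)}
+\tfrac{11}6\G^{(1)}\G^{(2)}+3(\G^{(1)})^3\nonumber\\
&\qquad+2\B^{(3)}+5\G^{(1)}\B^{(2)}\big]E+\big[\G^{(2)}+3(\G^{(1)})^2\big]V .
\end{align}
In case (P), put $q_i^+=q_i+\bar q_i$, $\Sigma=\sum_iq_i^+$ and
$c\circ d=c\otimes d+d\otimes c$. Through order $a^3$ the connected part is
accompanied by
\[
\sum_i|T_{ii}|^2\big[\Delta_{qg}\,q_i^+\circ g+\Delta_{qq'}\,q_i^+\circ\Sigma
+\Delta'_{qg}\,\Sigma\circ g+\Delta_{gg}\,g\otimes g\big].
\]
Multiplying out the matrices (4) gives the following coefficients of
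$a^n/N^{2n}$, where $h=C_F/N_c$.

\begin{center}\small
\begin{tabular}{c|c|c|c}
 & $n=1$ & $n=2$ & $n=3$\\ \hline
$\Delta_m$ & $4C_F$ & $44C_F^2+20mh$ & $400C_F^3+mh(320C_F-72C_A)$\\
$\Psi$ & 0 & $8h$ & $h(112C_F-24C_A)$\\ \hline
$\Delta_{qg}$ & $-1$ & $-17C_F-22C_A$ &
 $\frac{418}{3}C_F^2-\frac{1516}{3}C_AC_F-512C_A^2+124C_Fn_f$\\
$\Delta_{qq'}$ & 0 & $-18C_F$ & $-372C_F^2-232C_AC_F$\\
$\Delta'_{qg}$ & 0 & 0 & $188C_F$\\
$\Delta_{gg}$ & 0 & $12$ & $140C_F+584C_A$
\end{tabular}
\end{center}

No fixed-order Drell-Yan result beyond the Born term has been used as input. I
make three comparisons.

\medskip\noindent 1. Drell-Yan at Two Loops
\medskip

In case (U), the $q\bar q$ coefficient of a neutral boson is
$(\Delta_0+\Delta_2)/2+\Psi$, and the $qq$ coefficient is
$(\Delta_0-\Delta_2)/2-\Psi$. The $C_FT_f$ part of the $qg$ channel, and the
$gg$ channel, involve only quark exchange at this order. They carry over to
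unpolarized beams on reversing the sign of $M_{qg}$. With
$c_0=C_F(C_F-C_A/2)=-h/2$, the resulting coefficients of $a^2\ln^3z$ are as
follows. The names are those of Hamberg, van Neerven and Matsuura [4].

\begin{center}
\begin{tabular}{c|cccccc}
term & $\Delta^{C_F}_{q\bar q}$ & $2\Delta_{AC}$ & $2\Delta_{BC}$ &
$2\Delta_{CE}$ & $\Delta^{C_F}_{qg}$ & $\Delta_{gg}$\\ \hline
Eq.~(12) & $-\frac{22}3C_F^2$ & $\frac{20}3c_0$ & $\frac83c_0$ &
$-\frac{20}3c_0$ & $-\frac{17}3C_FT_f$ & $-2$
\end{tabular}
\end{center}

All six agree with the small-$z$ limits of the exact expressions. The naive
ladder (7) gives none of them. In particular $\Delta_{BC}$ comes entirely from
the last term of (12). I have not compared the two entries with polarized gluon
exchange, $-22C_A$ and $-18C_F$, with [6], nor the three-loop entries with [5].

\medskip\noindent 2. Deep Inelastic Scattering at Three Loops
\medskip

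This tests the conversion factor $R$. For $b=0$, item 3 above gives $S^{-1/2}$,
which is the all-order result of [11]. For $b\neq0$ it gives
\[
10C_F^2+12h\quad(n=2),\qquad 60C_F^3+8h(17C_F-6C_A)\quad(n=3).
\]
For $N_c=3$ these are $-\frac{104}{27}\ln^3x$ and $-\frac{536}{405}\ln^5x$. They
are the exact leading terms of the non-singlet coefficient function for
$F_3^{\nu+\bar\nu}$, apart from its $d^{abc}d^{abc}$ piece [18]. In the singlet
sector, (18) gives the three-loop splitting function
$\Delta P_{qg}\simeq-n_f(5C_A^2+\frac43C_AC_F-\frac43C_Fn_f)\,a^3\ln^4x$. This
is the $\MS$ result [19], and the commutator in (18) is needed to obtain it.

\medskip\noindent 3. An Identity at All Orders
\medskip

Switch off the evolution on side 1. The second term of (12) then counts the
bosons radiated beyond the outermost particle of the chain. That region is a
triangle of area $\kappa^2/4$ in the plane of $y$ and $\ln q_T^2$, and the
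density is 2. So the same bosons can be counted by the method of the third term,
and we must have
\[
E(\gamma^2+b)(N-\gamma)^{-2}=E(M\gamma+Nb)(N-\gamma)^{-3}.
\]
This holds because $\gamma(N-\gamma)=M+b$, which implies
$(\gamma^2+b)(N-\gamma)=(M+b)\gamma+b(N-\gamma)=M\gamma+Nb$.

\section*{IV. The Resummed Formula as a Tool}

Let me mention three uses.

1. The polarized entries in the last column of the first table are the leading
high-energy terms at order $\alpha_s^3$. They provide a test of a future
calculation at that order.

2. Equations (3) and (12)--(14) give every higher order by algebra alone. For
example, (16) fixes the four-loop term of $\Delta_0$ as
$-\frac{73}{105}C_F^4a^4\ln^7z$.

3. The $K$ factor is not bounded at small $\tau$ in this approximation. For
$b=0$, Eq.~(17) gives
\begin{equation}
K(N)=\frac{(1+S)(1+S^3)}{4S^2}\simeq\frac{N_0}{8(N-N_0)}\qquad(N\to N_0).
\end{equation}
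Take generic input distributions whose singularities lie to the left of $N_0$.
The moments of the structure functions then have a square-root branch point at
$N_0$. Their convolution, which is the prediction of the original model, behaves
as $\tau^{-N_0}\ln^{-3/2}(1/\tau)$. The pole in (21) changes this to
$\tau^{-N_0}$. The ratio therefore grows like $\ln^{3/2}(1/\tau)$. This is a
statement at fixed coupling. Subleading logarithms are large in deep inelastic
scattering [11,15], and they will be needed before (21) is compared with data.

\section*{V. Conclusions}

At small $z$, the annihilation mechanism is dressed by double logarithms that a
ladder alone does not describe. A boson that is light compared with the
exchanged momenta is also radiated by the exchanged and outgoing quarks.
Equation (12) sums all three contributions, for the rapidity distribution and
with full color dependence. It extends the known fixed orders to all orders at
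leading logarithmic accuracy.

The polarized singlet part relies on the kernels of [10]. The dipole formalism
has been reported to differ slightly from them beginning at four loops [20],
which would not affect the entries tabulated here. The subleading logarithms,
and the flavor structures left aside in Section I, remain to be summed.

\section*{References}
{\small
\noindent[1] T.-M. Yan, \emph{Naive Drell-Yan and Its Successor}, CLNS 98/1580 (1998).

\noindent[2] S. D. Drell and T.-M. Yan, Phys. Rev. Lett. 25 (1970) 316.

\noindent[3] G. T. Bodwin, Phys. Rev. D31 (1985) 2616; J. C. Collins, D. E. Soper
and G. Sterman, Nucl. Phys. B261 (1985) 104; B308 (1988) 833.

\noindent[4] R. Hamberg, W. L. van Neerven and T. Matsuura, Nucl. Phys. B359 (1991)
343; erratum B644 (2002) 403.

\noindent[5] C. Duhr, F. Dulat and B. Mistlberger, Phys. Rev. Lett. 125 (2020) 172001.

\noindent[6] V. Ravindran, J. Smith and W. L. van Neerven, hep-ph/0311304.

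\noindent[7] S. Marzani and R. D. Ball, arXiv:0812.3602.

\noindent[8] V. G. Gorshkov, V. N. Gribov, L. N. Lipatov and G. V. Frolov, Sov. J.
Nucl. Phys. 6 (1968) 95.

\noindent[9] R. Kirschner and L. N. Lipatov, Nucl. Phys. B213 (1983) 122.

\noindent[10] J. Bartels, B. I. Ermolaev and M. G. Ryskin, Z. Phys. C70 (1996) 273;
C72 (1996) 627.

\noindent[11] J. Davies, C.-H. Kom, S. Moch and A. Vogt, arXiv:2202.10362.

\noindent[12] B. I. Ermolaev and L. N. Lipatov, Int. J. Mod. Phys. A4 (1989) 3147;
for electroweak bosons, see hep-ph/0207159.

\noindent[13] Yu. V. Kovchegov and M. Li, arXiv:2403.06959.

\noindent[14] V. N. Gribov, Sov. J. Nucl. Phys. 5 (1967) 280; V. S. Fadin,
L. N. Lipatov, A. D. Martin and M. Melles, hep-ph/9910338.

\noindent[15] J. Bl\"umlein and A. Vogt, hep-ph/9606254, Eqs. (9)--(11).

\noindent[16] V. S. Fadin and V. E. Sherman, JETP Lett. 23 (1976) 548;
M. A. Nefedov, N. N. Nikolaev and V. A. Saleev, Phys. Rev. D87 (2013) 014022.

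\noindent[17] S. Catani and F. Hautmann, Nucl. Phys. B427 (1994) 475.

\noindent[18] J. Davies, S. Moch, J. A. M. Vermaseren and A. Vogt,
arXiv:1606.08907, Eqs. (2.8) and (2.11).

\noindent[19] S. Moch, J. A. M. Vermaseren and A. Vogt, Nucl. Phys. B889 (2014) 351.

\noindent[20] J. Borden and Yu. V. Kovchegov, Phys. Rev. D108 (2023) 014001.
}

\end{document}
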